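\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The total index of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
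The total index of a Fano variety counts the nef Cartier classes into which its anticanonical class can be split. It has an integral and a rational version. Sato has conjectured a lower bound of order $1/d$ for their difference on a toric Fano manifold of dimension $d$, provided that the difference is not zero. We disprove this conjecture and show that the smallest nonzero difference is $2^{-d^{2+o(1)}}$. We also show that any integer $k\ge4$ and any rational number $t\ge k$ are the two indices of some toric Fano manifold. In contrast, the nef complexities of toric Fano manifolds of all dimensions form a discrete set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex Fano manifold with Picard number $\rho_X$. Mukai's conjecture \cite{muk} and its generalization \cite{bcdd}, recently proved in \cite{oai}, bound $\rho_X$ in terms of the positivity of $-K_X$. Gongyo \cite{gon} proposed a variant in which this positivity is measured by splitting $-K_X$ into nef classes.

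\begin{definition}
For $R\in\{\Z,\Q\}$, the \emph{total index} (or \emph{Gongyo index}) of $X$ over $R$ is
\[
\tau_R(X)\coloneqq\max\Big\{\sum_i a_i : -K_X\equiv\sum_i a_iL_i,\ a_i\in R_{>0}\Big\},
\]
where the $L_i$ are nef Cartier divisors which are not numerically trivial. The \emph{gap} and the \emph{nef complexity} of $X$ are
\[
\delta(X)\coloneqq\tau_\Q(X)-\tau_\Z(X),\qquad c_X\coloneqq\dim X+\rho_X-\tau_\Q(X).
\]
\end{definition}

Gongyo's Mukai-type conjecture says that $c_X\ge0$, with equality only for products of projective spaces. It was proved in \cite{efg}. Watanabe \cite{wat} has since determined the values of the nef complexity on klt Fano varieties.

We are concerned with the arithmetic of these invariants on toric Fano manifolds, where the gap can already be nonzero. It equals $1/r$ for the del Pezzo variety $V^{2r}$ with $r\ge2$, whose fan has the rays $\pm e_1,\dots,\pm e_{2r},\pm(e_1+\dots+e_{2r})$. Sato \cite{sato} has shown that these varieties give the smallest nonzero gaps among pseudo-symmetric toric Fano manifolds, and that their products realize every positive rational gap. He conjectures that the lower bound persists without the symmetry assumption. We paraphrase his conjecture in a weak form; the precise constant will play no role.

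\begin{conj}[{cf.\ \cite[Conjecture~1.1]{sato}}]\label{conj:sato}
If $X$ is a toric Fano manifold with $\delta(X)\ne0$, then $\delta(X)\ge2/\dim X$.
\end{conj}

Our main result shows that the gap can be much smaller.

\begin{theorem}\label{th:small}
For all integers $n\ge1$ and $K\ge3$ there is a toric Fano manifold $X$ with
\[
\rho_X=31n+24,\qquad \dim X\le260\,Kn,\qquad 0<\delta(X)\le2^nK^{-n^2}.
\]
\end{theorem}

For $n=3$ and $K=4$ we get $\dim X\le3120$ and $0<\delta(X)\le2^{-15}$, so Conjecture~\ref{conj:sato} is false. The following bound takes its place.

\begin{theorem}\label{th:lower}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $\rho$. If $\delta(X)\ne0$, then $\delta(X)\ge(2d+1)^{-\rho(\rho+1)}$.
\end{theorem}

Fixing $n$ and letting $K$ grow in Theorem~\ref{th:small}, we see that the exponent here has to be quadratic in $\rho$. Fixing $K$ instead, we obtain the order of the smallest gap in each dimension.

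\begin{cor}\label{cor:order}
Let $\delta_d$ be the smallest nonzero gap of a toric Fano manifold of dimension $d$. For $d\ge1040$ we have
\[
(2d+1)^{-2d(2d+1)}\le\delta_d\le2^{-\lfloor d/1040\rfloor^2}.
\]
In particular, $\delta_d=2^{-d^{2+o(1)}}$.
\end{cor}

To prove Theorem~\ref{th:small}, we turn a system of linear equations into a toric Fano manifold whose dimension is linear in the size of the system. The same construction shows that the two indices are essentially independent of each other.

\begin{theorem}\label{th:pairs}
For every integer $k\ge4$ and every rational number $t\ge k$ there is a toric Fano manifold $X$ with $\tau_\Z(X)=k$ and $\tau_\Q(X)=t$.
\end{theorem}

The nef complexity behaves quite differently. It controls the denominator of the total index in all dimensions at once.

\begin{theorem}\label{th:discrete}
For every $c\ge0$ there is a positive integer $q$ such that $q\,\tau_\Q(X)\in\Z$ for all toric Fano manifolds $X$ with $c_X\le c$. In particular, such manifolds have only finitely many nef complexities, and their nonzero gaps are at least $1/q$.
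\end{theorem}

\begin{remark}
Theorem~\ref{th:discrete} fails for singular toric Fano varieties, as $\Pd(1,1,n)$ has nef complexity $2-2/n$. We do not determine the smallest dimension in which Conjecture~\ref{conj:sato} fails, nor the pairs $(k,t)$ which occur with $k\le3$. The logarithms of the two bounds in Corollary~\ref{cor:order} differ by a factor of order $\log d$.
\end{remark}

\subsection*{Notation}
\begin{description}
\item[$\N$] the nonnegative integers,
\item[$\one$] a vector all of whose entries are $1$,
\item[$|v|$] the sum of the entries of a nonnegative vector $v$, or of the coefficients of a linear form with nonnegative coefficients,
\item[$u\le v$] the coordinatewise order on vectors.
\end{description}

\section{Projective toric manifolds}

We collect the known facts that we need, with \cite{cls} as a general reference. Let $X$ be a smooth projective toric variety of dimension $d$ and Picard number $\rho$. Its fan has $m=d+\rho$ rays, with primitive generators $v_1,\dots,v_m$ and invariant prime divisors $D_1,\dots,D_m$. These divisors generate $\Pic X\cong\Z^\rho$. For $L\in(\Pic X)_\R$ we write the polytope of $L$ as
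\[
P_L\coloneqq\Big\{z\in\R_{\ge0}^m:\sum_iz_i[D_i]=L\Big\}.
\]

The assignment $L\mapsto P_L$ is Minkowski linear on the nef cone, and $P_L$ has integral vertices when $L\in\Pic X$ is nef. For each maximal cone $\sigma$, the classes $[D_i]$ with $v_i\notin\sigma$ form a basis of $\Pic X$. The nef cone is the intersection of the cones spanned by these bases. If $L$ is ample, these bases are exactly the supports of the vertices of $P_L$, and the lattice lengths of the edges of $P_L$ are the degrees of $L$ on the invariant curves. A class is nef if and only if its degrees on all invariant curves are nonnegative.

A \emph{primitive collection} is a minimal set $I\subseteq\{1,\dots,m\}$ such that the $v_i$ with $i\in I$ do not span a cone of the fan. The following description of the Mori cone is due to Reid and Batyrev.

\begin{prop}[{\cite{reid,bat}, see also \cite{cas03}}]\label{prop:mori}
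Every extremal ray of the Mori cone of $X$ contains a curve class $C$ with the following properties.
\begin{enumerate}
\item The set $I_C\coloneqq\{i:D_i\cdot C>0\}$ is a primitive collection, and $D_i\cdot C=1$ for $i\in I_C$. Different rays give different collections.
\item If $D_i\cdot C\ge0$ for all $i$, then $I_C$ is disjoint from all other primitive collections.
\end{enumerate}
\end{prop}

We call these classes the \emph{extremal curves}. Like all curve classes, they satisfy $\sum_i(D_i\cdot C)v_i=0$. The \emph{negative part} of $C$ is the vector $C^-\in\N^m$ with entries $\max(0,-D_i\cdot C)$.

If $X$ is Fano, then $0<-K_X\cdot C=\#I_C-|C^-|$. Since $\#I_C\le d+1$, we obtain
\begin{equation}\label{eq:norm}
\sum_i|D_i\cdot C|\le2d+1
\end{equation}
for every extremal curve. In this case we also have $\rho\le2d$ by \cite[Theorem~1]{cas06}.

\section{Total indices and linear programs}

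By a \emph{monoid} we always mean the set $\Mm=\Cm\cap\Lambda$ of lattice points in a strictly convex rational polyhedral cone $\Cm$. Shrinking the lattice $\Lambda$, we may assume that $\Cm$ spans $\Lambda_\R$.

\begin{definition}
For $h\in\Mm$ and $R\in\{\Z,\Q\}$ we set
\[
\tau_R(\Mm,h)\coloneqq\max\Big\{\sum_ia_i: h=\sum_ia_ib_i,\ a_i\in R_{>0},\ b_i\in\Mm\setminus\{0\}\Big\}.
\]
\end{definition}

Thus $\tau_R(X)=\tau_R(\Mm_X,-K_X)$, where $\Mm_X\subseteq\Pic X$ is the monoid of nef classes.

Splitting a decomposable $b_i$ increases the sum, so only the Hilbert basis $\Hm$ of $\Mm$ matters. It follows that the maxima exist and that $\tau_R$ is additive on direct sums of monoids. In particular, the gap of a toric Fano manifold does not change when we multiply the manifold by a projective space.

Consider the polyhedron
\[
\Dm\coloneqq\{\psi\in\Lambda_\R^*:\psi(b)\ge1\text{ for all }b\in\Hm\}.
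\]
Its elements are the linear forms which are at least $1$ on $\Mm\setminus\{0\}$. Linear programming duality gives
\begin{equation}\label{eq:dual}
\tau_\Q(\Mm,h)=\min_{\psi\in\Dm}\psi(h).
\end{equation}
As $\Dm$ contains no line, the minimum is attained at one of its finitely many vertices, which are rational.

\begin{example}\label{ex:pq}
Let $p\ge q\ge2$ be integers, let $h\coloneqq\frac1q\one\in\R^p$, and let $\Mm\coloneqq\R_{\ge0}^p\cap(\Z^p+\Z h)$. The coordinates of an element of $\Mm$ are congruent to each other modulo $1$. Hence $h$ is indecomposable, and the sum of the coordinates belongs to $\Dm$. Since $h=\sum_i\frac1qe_i$, we get $\tau_\Z(\Mm,h)=1$ and $\tau_\Q(\Mm,h)=p/q$.
\end{example}

The lower bound on the gap follows from \eqref{eq:dual} and the usual determinant estimates of integer programming (see \cite{sch}).

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Identify $\Pic X$ with $\Z^\rho$ using a basis of invariant prime divisors. By \eqref{eq:norm}, the nef cone is cut out by integral linear forms of Euclidean norm at most $2d+1$. Cramer's rule and Hadamard's inequality bound the coordinates of the primitive generators of its rays by $(2d+1)^{\rho-1}$.

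An element of $\Hm$ is a combination of at most $\rho$ such generators with coefficients in $[0,1]$. As $\rho\le2d$, its norm is at most
\[
\rho^{3/2}(2d+1)^{\rho-1}\le(2d+1)^{\rho+1}.
\]
A vertex $\psi$ of $\Dm$ takes the value $1$ on $\rho$ linearly independent elements of $\Hm$. Let $q$ be the absolute value of their determinant. Then $q\psi$ is integral and $q\le(2d+1)^{\rho(\rho+1)}$. Choosing $\psi$ optimal in \eqref{eq:dual}, we obtain $q\,\delta(X)\in\N$.
\end{proof}

\section{Fano manifolds from linear equations}

In this section we realize the total indices of a monoid on a toric Fano manifold, up to a known integer. We first arrange the nef cone, and then use the following lemma to make a given ample class anticanonical. The lemma is an application of the wedge construction (see \cite{ew,bbcg}, and \cite{hm} for its use in producing reflexive polytopes).

\begin{lemma}\label{lem:wedge}
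Let $Y$ be a smooth projective toric variety and let $L=\sum_ip_iD_i$ be ample, with integers $p_i\ge1$. Then there are a toric Fano manifold $X$ of dimension $\sum_ip_i-\rho_Y$ and an isomorphism $\Pic X\cong\Pic Y$ which identifies the nef cones and sends $-K_X$ to $L$.
\end{lemma}

\begin{proof}
Let $\pi\colon\Z^{\sum p_i}\to\Pic Y$ send $p_i$ of the standard basis vectors to $[D_i]$, for every $i$. Let $P$ be the set of nonnegative real vectors $z$ with $\pi(z)=L$. Adding up the coordinates belonging to each $i$ maps $P$ onto $P_L$, so $P$ is a polytope.

A point of $P$ is a vertex if and only if the classes in its support are linearly independent. Hence the vertices of $P$ arise from those of $P_L$ by placing each nonzero coordinate on one of its copies. The classes in the support of any vertex therefore form a basis of $\Pic Y$. Equivalently, the coordinates vanishing at that vertex form a basis of the lattice dual to $\ker\pi$. Every coordinate vanishes at some vertex, so it defines a facet.

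The normal fan of $P$ thus defines a smooth projective toric variety $X$ with character lattice $\ker\pi$, with one invariant prime divisor for each coordinate, and with class map $\pi$. The maximal cones of $X$ and $Y$ give the same bases of $\Pic X=\Pic Y$, so the nef cones agree. Finally, $-K_X=\sum_ip_i[D_i]=L$ is ample.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $\lambda_s,\mu_s$ for $1\le s\le r$ be linear forms on $\Z^N$ with nonnegative integer coefficients. For $\omega=(b;(\alpha_s,\beta_s,\gamma_s,\eta_s)_s)\in\R^N\times\R^{4r}$, let $P(\omega)$ be the set of $(\xi;(x_s,y_s)_s)\in\R^N\times\R^{2r}$ satisfying $0\le\xi\le b$ and, for all $s$,
\begin{gather*}
0\le x_s\le\eta_s,\qquad -x_s\le y_s\le\gamma_s+x_s,\\
-\alpha_s-\lambda_s(\xi)\le y_s\le\gamma_s+\beta_s+\mu_s(\xi).
\end{gather*}
Let $\Cm$ be the cone of those $\omega$ for which
\begin{equation}\label{eq:cone}
b\ge0,\quad\alpha_s,\beta_s,\gamma_s\ge0,\quad\eta_s\ge\alpha_s+\lambda_s(b),\quad\eta_s\ge\beta_s+\mu_s(b).
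\end{equation}
For $\omega$ in the interior of $\Cm$, the polytopes $P(\omega)$ have a common smooth normal fan, whose rays correspond to the $2N+6r$ defining inequalities. The parameters $\omega$ identify the Picard group of its toric variety $Y$ with $\Z^{N+4r}$ and the nef cone with $\Cm$.
\end{lemma}

\begin{proof}
Let $\omega$ be interior and let $0\le\xi\le b$. Put $A_s\coloneqq\alpha_s+\lambda_s(\xi)$ and $B_s\coloneqq\beta_s+\mu_s(\xi)$, so that $0<A_s,B_s<\eta_s$. The fiber of $P(\omega)$ over $\xi$ is a product of $r$ hexagons. Omitting the index $s$, their vertices in cyclic order are
\[
(0,0),\quad(0,\gamma),\quad(B,\gamma+B),\quad(\eta,\gamma+B),\quad(\eta,-A),\quad(A,-A).
\]
The inner normals are $(1,0)$, $(1,-1)$, $(0,-1)$, $(-1,0)$, $(0,1)$, $(1,1)$, and any two cyclically consecutive ones form a lattice basis.

The vertices of the fiber depend affinely on $\xi$. Hence the vertices of $P(\omega)$ are the vertices of the fibers over the vertices of the box $0\le\xi\le b$. Exactly $N+2r$ inequalities are tight at each of them, and their normals form a block triangular unimodular matrix. This proves the claim on the normal fan.

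The inequalities $\xi\ge0$, $x_s\ge0$, $x_s+y_s\ge0$ are tight at a common vertex. The constant terms $b_j$, $\eta_s$, $\gamma_s$, $\alpha_s$, $\gamma_s+\beta_s$ of the remaining ones are therefore integral coordinates on $\Pic Y$, and so are the entries of $\omega$. The edges of $P(\omega)$ have the lattice lengths
\[
b_j,\quad\gamma_s,\quad A_s,\quad B_s,\quad\eta_s-A_s,\quad\eta_s-B_s,\quad\gamma_s+A_s+B_s,
\]
where $\xi$ runs through the vertices of the box. These linear forms in $\omega$ are the classes of the invariant curves. They are all nonnegative if and only if \eqref{eq:cone} holds.
\end{proof}

\begin{prop}\label{prop:real}
Let $(a_{sj})$ be an integer $r\times N$ matrix and let $\Mm$ be the intersection of its kernel with $\N^N$. Let $h\in\Mm$ satisfy $h\ge2\cdot\one$, and put $m_s\coloneqq\sum_j|a_{sj}|h_j$. Then there is a toric Fano manifold $X$ with
\[
\rho_X=N+4r,\qquad\dim X\le|h|+\sum_s(2m_s+4),
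\]
and $\tau_R(X)=3r+\tau_R(\Mm,h)$ for both $R=\Z$ and $R=\Q$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:bundle} to
\[
\lambda_s(b)\coloneqq2\sum_j\max(a_{sj},0)b_j,\qquad\mu_s(b)\coloneqq2\sum_j\max(-a_{sj},0)b_j.
\]
Then $\lambda_s(h)=\mu_s(h)=m_s$. Let $L$ be the ample class with $b=h$, $\alpha_s=\beta_s=\gamma_s=1$, and $\eta_s=m_s+2$.

Consider the lattice point of its polytope with $\xi=\one$, $x_s=1$, and $y_s=0$. Its lattice distances from the facets are $1$ and $h_j-1$ for each $j$, and
\[
1,\quad m_s+1,\quad1,\quad2,\quad1+\lambda_s(\one),\quad2+\mu_s(\one)
\]
for each $s$. These positive integers are the coefficients of an invariant divisor of class $L$. Since $\lambda_s(\one)+\mu_s(\one)\le m_s$, they add up to at most $|h|+\sum_s(2m_s+8)$. Lemma~\ref{lem:wedge} now gives a toric Fano manifold $X$ with the stated Picard number and dimension bound, with nef cone $\Cm$, and with $-K_X=L$.

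For $b\in\Mm$ let $\widehat b$ be the nef class with $\alpha_s=\beta_s=\gamma_s=0$ and $\eta_s=\lambda_s(b)$. The map $b\mapsto\widehat b$ is linear and injective. The difference $L-\widehat h$ is the sum of $3r$ nonzero nef classes: for each $s$, take $(\alpha_s,\beta_s,\gamma_s,\eta_s)$ equal to $(0,0,1,0)$, $(0,0,0,1)$, and $(1,1,0,1)$, with all other coordinates zero. Hence $\tau_R(X)\ge3r+\tau_R(\Mm,h)$.

For the opposite inequality, consider the integral linear form
\[
\Theta(\omega)\coloneqq\sum_s\Big(\gamma_s+\eta_s-\tfrac12\big(\lambda_s(b)+\mu_s(b)\big)\Big).
\]
By \eqref{eq:cone}, it is nonnegative on $\Mm_X$ and vanishes there exactly on the classes $\widehat b$ with $b\in\Mm$. Moreover, $\Theta(L)=3r$.

Take any decomposition of $L$ into nonzero elements of $\Mm_X$ with coefficients in $R_{>0}$. The coefficients of the terms with $\Theta\ge1$ add up to at most $3r$. Write the sum of the other terms as $\sum_ia_i\widehat{b_i}$. The vector $h-\sum_ia_ib_i$ is nonnegative, has entries in $R$, and lies in the kernel of the matrix. It is therefore an $R_{\ge0}$-multiple of an element of $\Mm$, which gives $\sum_ia_i\le\tau_R(\Mm,h)$.
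\end{proof}

\begin{cor}\label{cor:ineq}
Let $A=(a_{sj})$ be an integer $r\times N$ matrix and let $\Mm\coloneqq\{b\in\N^N:Ab\ge0\}$. Let $h\in\Mm$ satisfy $h\ge2\cdot\one$ and $Ah\ge2\cdot\one$. Then there is a toric Fano manifold $X$ with
\[
\rho_X=N+5r,\qquad\dim X\le|h|+7\sum_{s,j}|a_{sj}|h_j,
\]
and $\delta(X)=\tau_\Q(\Mm,h)-\tau_\Z(\Mm,h)$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:real} to the matrix $(A\mid-\mathrm{Id})$ and the vector $(h,Ah)$. With $m_s\coloneqq\sum_j|a_{sj}|h_j$ we have $2\le(Ah)_s\le m_s$. The dimension is thus at most $|h|+\sum_s(m_s+4m_s+4)\le|h|+7\sum_sm_s$.
\end{proof}

\section{Small gaps}

We now prove Theorem~\ref{th:small}. A chain of $n$ linear inequalities can multiply a quantity by $K^n$. To reach $K^{n^2}$ with only $O(n)$ inequalities, we let $n$ different elements of a monoid use the same chain, and arrange that a fractional decomposition has to pass through them one after the other.

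Fix $n\ge1$ and $K\ge3$. We use the following $N=6n+4$ coordinates:
\begin{itemize}
\item a coordinate $w$,
\item the \emph{main} coordinates $z_1,\dots,z_n$ and $y_1,\dots,y_n$,
\item the \emph{auxiliary} coordinates $y_0$, $a$, $t_1,\dots,t_n$, $u_0,\dots,u_n$, and $p_1,\dots,p_{2n}$.
\end{itemize}
We put $p_0\coloneqq0$, and $z_i\coloneqq0$ for $i\notin\{1,\dots,n\}$. For linear forms $\ell,\ell'$ with nonnegative coefficients, the symbol $\ell\preceq\ell'$ stands for the inequality
\[
\ell\le\ell'+2|\ell|\,w.
\]
When $w=0$, this is just $\ell\le\ell'$.

\begin{definition}
Let $\Mm\subseteq\N^N$ be the monoid defined by the $r=5n+4$ inequalities
\begin{align}
&z_j\preceq y_j+t_j&&(1\le j\le n),\label{eq:1}\\
&\textstyle\sum_{j=1}^nt_j\preceq u_0,\quad Ku_{s-1}\preceq u_s,\quad u_n\preceq\sum_{i=0}^ny_i&&(1\le s\le n),\label{eq:2}\\
&p_i\preceq Kp_{i-1}+z_i&&(1\le i\le2n),\label{eq:3}\\
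&y_i\preceq z_i+p_{i+n+1}&&(0\le i\le n-1),\label{eq:4}\\
&y_n\preceq z_n+2a,\quad2a\preceq y_n.\label{eq:5}
\end{align}
We set $h\coloneqq2\cdot\one$.
\end{definition}

At $h$, the inequality $\ell\preceq\ell'$ has slack $2|\ell'|+2|\ell|\ge2$. Hence Corollary~\ref{cor:ineq} applies to $(\Mm,h)$.

Direct substitution shows that the following vectors lie in $\Mm$. All coordinates which are not listed are zero.
\begin{itemize}
\item $E_j$ for $1\le j\le n$, with $z_j=y_j=1$.
\item $F_j$ for $1\le j\le n$, with $z_j=t_j=1$, $y_{j-1}=K^n$, and $u_s=p_{j+s}=K^s$ for $0\le s\le n$.
\item $G$, with $a=1$ and $y_n=2$.
\item $J(v)$, with $w=1$ and with any vector $v$ with entries in $\{0,1,2\}$ as auxiliary coordinates.
\end{itemize}
We use the notation $J(v)$ also for rational $v$ with entries in $[0,2]$. Such a vector is a rational convex combination of the integral ones.

\begin{lemma}\label{lem:primal}
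We have $\tau_\Z(\Mm,h)\ge2n+2$ and $\tau_\Q(\Mm,h)>2n+2$.
\end{lemma}

\begin{proof}
The first claim follows from $h=2J(\one)+2\sum_jE_j$. For a rational number $\varepsilon>0$, put $\theta_j\coloneqq2\varepsilon K^{n(n-j)}$ and
\[
v\coloneqq\varepsilon G+\sum_{j=1}^n\theta_j(F_j-E_j).
\]
The coordinates $w$ and $z_j$ of $v$ vanish. Its coordinate $y_n$ is $2\varepsilon-\theta_n=0$, and its coordinate $y_j$ for $1\le j<n$ is $K^n\theta_{j+1}-\theta_j=0$. Thus $v$ is supported on the auxiliary coordinates, and
\[
h=\varepsilon G+\sum_j\theta_jF_j+\sum_j(2-\theta_j)E_j+2J(\one-v/2).
\]
For small $\varepsilon$ we have $\theta_j<2$ for all $j$, and the entries of $\one-v/2$ lie in $[0,2]$. We obtain a decomposition of $h$ whose coefficients add up to $2n+2+\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:dualbound}
With $Q\coloneqq K^n/2$ we have $\tau_\Q(\Mm,h)\le2n+2+Q^{-n}$.
\end{lemma}

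\begin{proof}
Note that $Q>1$. Define the linear forms
\[
\varphi\coloneqq w+\sum_{j=1}^nz_j,\qquad f\coloneqq\sum_{i=0}^nQ^iy_i-\sum_{j=1}^nQ^jz_j,\qquad\psi\coloneqq\varphi+\frac f{2Q^n}.
\]
We have $\varphi(h)=2n+2$ and $f(h)=2$. By \eqref{eq:dual}, it is enough to prove $\psi\ge1$ at every nonzero element of $\Mm$. We distinguish three cases.

\emph{Case $\varphi\ge2$.} Here $f\ge-Q^n\varphi$, hence $\psi\ge\varphi/2\ge1$.

\emph{Case $\varphi=0$.} Here $w$ and all $z_j$ vanish. Then \eqref{eq:3} gives $p_i=0$ for all $i$, \eqref{eq:4} gives $y_i=0$ for $i<n$, and \eqref{eq:5} gives $y_n=2a$. If $a=0$, then \eqref{eq:2} forces all $u_s$ and $t_j$ to vanish, and the element is zero. Hence $y_n\ge2$, so $f\ge2Q^n$ and $\psi\ge1$.

\emph{Case $\varphi=1$.} We have to show $f\ge0$. This is clear if all $z_j$ vanish. Otherwise $w=0$, one coordinate $z_j$ equals $1$, and the other $z_i$ vanish. If $y_j\ge1$, then again $f\ge0$. So assume $y_j=0$.

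By \eqref{eq:1} we have $t_j\ge1$, and then \eqref{eq:2} gives $\sum_{i=0}^ny_i\ge K^n$. By \eqref{eq:3} we have $p_i=0$ for $i<j$ and $p_i\le K^{i-j}$ for $i\ge j$. Hence \eqref{eq:4} yields
\[
\sum_{i=0}^{j-2}y_i\le\sum_{i=0}^{j-2}K^{i+n+1-j}\le\frac{K^n}{K-1}\le\frac{K^n}2.
\]
It follows that $\sum_{i\ge j-1}y_i\ge Q$, and therefore $f\ge Q^{j-1}\cdot Q-Q^j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
As $Q^{-n}<1$, Lemmas~\ref{lem:primal} and~\ref{lem:dualbound} give $\tau_\Z(\Mm,h)=2n+2$. The manifold $X$ of Corollary~\ref{cor:ineq} therefore satisfies
\[
0<\delta(X)\le Q^{-n}=2^nK^{-n^2},\qquad\rho_X=N+5r=31n+24.
\]
Summing over the inequalities \eqref{eq:1}--\eqref{eq:5}, we find
\[
\sum|\ell|=Kn+5n+4,\qquad\sum|\ell'|\le2Kn+7n+5.
\]
The inequality $\ell\preceq\ell'$ contributes $6|\ell|+2|\ell'|$ to the double sum in Corollary~\ref{cor:ineq}. Using $K\ge3$, we conclude
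\begin{align*}
\dim X&\le12n+8+7(10Kn+44n+34)\\
&=70Kn+320n+246\le260\,Kn.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The lower bound is Theorem~\ref{th:lower} combined with $\rho\le2d$. For the upper bound, take $K=4$ and $n=\lfloor d/1040\rfloor$ in Theorem~\ref{th:small}. Then $\dim X\le d$ and $0<\delta(X)\le2^{n-2n^2}\le2^{-n^2}$. If $\dim X<d$, replace $X$ by $X\times\Pd^{d-\dim X}$.
\end{proof}

\section{Prescribing both indices}

In Proposition~\ref{prop:real}, each equation adds $3$ to both indices. If we give up control of the dimension, one equation is enough. The argument combines the classical aggregation of integer equations (see \cite{sch}) with \eqref{eq:dual}.

\begin{prop}\label{prop:univ}
Let $\Mm=\Cm\cap\Lambda$ be a nonzero monoid and let $h\in\Mm$ lie in the interior of $\Cm$. Then there is a toric Fano manifold $X$ with $\tau_R(X)=3+\tau_R(\Mm,h)$ for both $R=\Z$ and $R=\Q$.
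\end{prop}

\begin{proof}
Let $f_1,\dots,f_N$ be the forms $2f$ and $3f$, where $f$ runs through the Hilbert basis of the dual cone $\Cm^\vee$. They generate $\Cm^\vee$ as a cone and $\Lambda^*$ as a group. Hence they embed $\Lambda$ as a saturated sublattice of $\Z^N$ such that $\Mm=\Lambda\cap\N^N$ and $h\ge2\cdot\one$.

Let $\psi$ be optimal in \eqref{eq:dual}. It lies in the interior of $\Cm^\vee$, so it is a combination of all the $f_j$ with positive coefficients. In other words, $\psi$ extends to a linear form on $\R^N$ with positive coefficients. The set
\[
S\coloneqq\{b\in\N^N\setminus\Lambda:b\le h\text{ or }\psi(b)<1\}
\]
is then finite, and it does not meet $\Lambda_\R$. Choose an integral linear form $\ell$ which vanishes on $\Lambda$ but at no point of $S$. Put $\Mm'\coloneqq\N^N\cap\ker\ell$, so that $\Mm\subseteq\Mm'$.

Every $b\in\Mm'$ with $b\le h$ lies in $\Mm$, hence $\tau_\Z(\Mm',h)=\tau_\Z(\Mm,h)$. Every nonzero $b\in\Mm'$ satisfies $\psi(b)\ge1$, hence $\tau_\Q(\Mm',h)=\psi(h)=\tau_\Q(\Mm,h)$. Now apply Proposition~\ref{prop:real} to $\Mm'$, with $r=1$.
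\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}]
Write $t-k+1=p/q$ with integers $p\ge q\ge2$, not necessarily coprime, and let $(\Mm,h)$ be as in Example~\ref{ex:pq}. For $k=4$, apply Proposition~\ref{prop:univ} to $(\Mm,h)$. For $k>4$, apply it to the monoid $\N\oplus\Mm$ and the element $(k-4,h)$, whose indices are $k-3$ and $t-3$.
\end{proof}

\section{Bounded nef complexity}

It remains to prove Theorem~\ref{th:discrete}. Let $X$ be a toric Fano manifold with $m=\dim X+\rho_X$ rays. We write the center of the anticanonical polytope as an average of vertices and add up the distances from the facets. This technique is due to Casagrande \cite{cas06}; see \cite[Section~4]{gh} for its spherical version. Here we apply it to the Minkowski summands given by a nef decomposition of $-K_X$.

\begin{lemma}\label{lem:average}
There is a vector $p\in\R_{\ge0}^m$ with $|p|\le2c_X$ such that $\sum_ip_iD_i$ is nef and $p_i=1$ whenever $D_i$ is not nef.
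\end{lemma}

\begin{proof}
Let $-K_X=\sum_ia_iL_i$ be an optimal rational decomposition. The point $\one$ lies in $P_{-K_X}=\sum_ia_iP_{L_i}$. Expressing its components as convex combinations of vertices, we obtain
\[
\one=\sum_j\theta_jz^{(j)},\qquad\theta_j>0,\qquad\sum_j\theta_j=\tau_\Q(X),
\]
where each $z^{(j)}\in\N^m\setminus\{0\}$ is the coefficient vector of a nef divisor. Adding up the coordinates gives $c_X=\sum_j\theta_j(|z^{(j)}|-1)$.

Let $p$ be the sum of those $\theta_jz^{(j)}$ with $|z^{(j)}|\ge2$. Then $|p|\le2c_X$, and $p$ defines a nef class. If $D_i$ is not nef, then the $i$-th unit vector is not among the $z^{(j)}$, so $p_i=1$.
\end{proof}

\begin{prop}\label{prop:finite}
For every $c\ge0$ there is a finite list of monoids with the following property. If $X$ is a toric Fano manifold with $c_X\le c$, then $\Mm_X\cong\N^s\oplus\Mm$ for some $s\ge0$ and some $\Mm$ in the list.
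\end{prop}

\begin{proof}
Put $k\coloneqq\lfloor2c\rfloor$ and let $p$ be as in Lemma~\ref{lem:average}. The set $B\coloneqq\{i:D_i\text{ is not nef}\}$ has at most $k$ elements. The negative part of an extremal curve $C$ is supported on $B$. Intersecting $C$ with the nef class $\sum_ip_iD_i$ therefore gives
\begin{equation}\label{eq:mass}
|C^-|\le\sum_{i\in I_C}p_i\le2c.
\end{equation}
In particular, at most $\binom{2k}k\le4^k$ different negative parts occur.

Two distinct extremal curves $C,C'$ with the same negative part have disjoint primitive collections. Indeed, we have
\[
\sum_{i\in I_C\setminus I_{C'}}v_i=\sum_{i\in I_{C'}\setminus I_C}v_i.
\]
If the collections met, both index sets would span cones of the fan. The common sum would lie in the relative interior of both cones, which forces $I_C=I_{C'}$.

Call $C$ \emph{essential} if $C^-\ne0$ or $I_C\cap B\ne\emptyset$. In either case $\sum_{i\in I_C}p_i\ge1$, by \eqref{eq:mass} or by Lemma~\ref{lem:average}. Hence at most $k$ essential curves share a given negative part, and the number $e$ of essential curves is at most $k4^k$.

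Let $C$ be one of the $s$ remaining extremal curves and let $i\in I_C$. By Proposition~\ref{prop:mori}(2), we have $D_i\cdot C'\le0$ for every extremal curve $C'\ne C$. As $D_i$ is nef, this means $D_i\cdot C'=0$.

Now embed $\Pic X$ into $\Z^s\oplus\Z^e$ by intersecting with the extremal curves. The divisors just considered map to the unit vectors of $\Z^s$, and every unit vector of $\Z^s$ occurs. All other $D_i$ map to vectors of $\Z^e$ with entries in $\{-k,\dots,1\}$. Let $\Lambda\subseteq\Z^e$ be the group generated by the latter. Then
\[
\Mm_X\cong\N^s\oplus(\Lambda\cap\N^e),
\]
and there are only finitely many possibilities for $e$ and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:discrete}]
Let $q$ be a common denominator for the vertices of the polyhedra $\Dm$ of the monoids in the list of Proposition~\ref{prop:finite}. The summand $\N^s$ contributes an integer to $\tau_\Q(X)$, so \eqref{eq:dual} gives $q\,\tau_\Q(X)\in\Z$. Consequently $c_X$ and $\delta(X)$ lie in $\frac1q\N$.
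\end{proof}

\end{document}
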